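\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\HF}{\mathrm{H}\bF_2}
\newcommand{\bG}{\overline{\Gamma}}

\title{On the Motivic Kervaire Invariant Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

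\begin{document}

\begin{abstract}
We construct motivic Kervaire classes in stems 30 and 62 over $\bZ[1/2]$. It follows that $h_4^2$ and $h_5^2$ survive in the motivic Adams spectral sequence over every field of characteristic not 2. With the theorem of Hill--Hopkins--Ravenel, this decides the fate of $h_j^2$ over all such fields for every $j\neq 6$.

We do not settle the case $j=6$ in general. Over finite fields, the real numbers and the rational numbers, we show that it is equivalent to explicit statements about the classical stable stems.
\end{abstract}

\maketitle

\section{Introduction}

By Browder's theorem \cite{Browder}, a framed manifold of Kervaire invariant one represents a stable homotopy class $\theta_j\in\pi_{2^{j+1}-2}$ that is detected by $h_j^2$ in the Adams spectral sequence. The first examples are $\eta^2$, $\nu^2$ and $\sigma^2$. The classes $\theta_4$, $\theta_5$ and $\theta_6$ exist by work of Mahowald--Tangora \cite{MT}, Barratt--Jones--Mahowald \cite{BJM62} and Lin--Wang--Xu \cite{LWX}. Hill--Hopkins--Ravenel \cite{HHR} showed that there is no $\theta_j$ for $j\ge 7$.

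The elements $h_j^2$ also appear in the motivic Adams spectral sequence over any field $F$ of characteristic not 2. The motivic Kervaire invariant problem asks for which $j\geq 1$ and which $F$ they survive. The Hopf maps are defined over $\bZ$ \cite{DIHopf}, so their squares take care of $j\le 3$. Beyond that, survival over $\bC$ is not enough, because motivic Adams differentials depend on the arithmetic of $F$. For instance, Mahowald's classes $h_1h_j$ with $j\geq 5$ detect homotopy classes over $\bC$ but not over $\bR$ (see the proof of Corollary~\ref{cor:2line}).

Our main result is that, with at most one exception, the field does not matter for $h_j^2$.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic not 2, and let $j\ge 1$ with $j\ne 6$. Then $h_j^2$ survives in the motivic Adams spectral sequence over $F$ if and only if $j\le 5$.
\end{theorem}

Write $\pi_s$ for the 2-completed classical stable stems, and $\pi_{s,w}(B)$ for the homotopy groups of the 2-completed motivic sphere over a ring $B$. Here $s$ is the stem and $w$ is the weight, so that $S^{1,1}=\mathbb{G}_m$. Over a field $F$, we write $\Ext_F^{s,f,w}$ for the motivic Adams $E_2$-page in stem $s$, filtration $f$ and weight $w$. For $j\geq 1$ we have
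$$h_j\in\Ext_F^{2^j-1,\,1,\,2^{j-1}},\qquad h_j^2\in\Ext_F^{2^{j+1}-2,\,2,\,2^j}.$$
We call an element of $\pi_{2^{j+1}-2,2^j}(F)$ a \emph{Kervaire class} if it is detected by $h_j^2$. The new part of Theorem~\ref{thm:main} is contained in the cases $j=4,5$ of the following statement.

\begin{theorem}[Theorem~\ref{thm:integral2}]\label{thm:integral}
For $1\le j\le 5$, there is an element of $\pi_{2^{j+1}-2,2^j}(\bZ[1/2])$ that restricts to a Kervaire class over every field of characteristic not 2.
\end{theorem}

In stem 126 our answer is incomplete. A Kervaire class exists there over every algebraically closed field, by \cite{LWX} and Proposition~\ref{prop:closed}. For the basic remaining fields we translate the problem into classical terms. We write $M(\beta)$ for the Mahowald invariant of $\beta$ (Definition~\ref{def:mahowald}).

\begin{theorem}\label{thm:126}
Consider Kervaire classes in stem 126.
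\begin{enumerate}
\item For $q$ odd, one exists over $\bF_q$ if and only if $(q^{64}-1)\theta_6=0$ for some classical $\theta_6$.
\item One exists over $\bR$ if and only if $M(\theta_5)\subset\pi_{126}$ for some classical $\theta_5$.
\item One exists over every field of characteristic not 2 if and only if one exists over $\bQ$. This happens if and only if, for some classical $\theta_5$, the set $M(\theta_5)$ lies in $\pi_{126}$ and contains an element annihilated by $256$.
\end{enumerate}
\end{theorem}

Since $\theta_6$ has finite order, part (1) provides an integer $n$ such that $h_6^2$ survives over every field whose characteristic is a prime $p\equiv\pm1 \bmod 2^n$. Over these fields the problem is solved completely: $h_j^2$ survives if and only if $j\le 6$.

The same methods apply to the other products of two Hopf classes of positive weight.

\begin{corollary}\label{cor:2line}
Among the nonzero products $h_ih_k$ with $1\le i\le k$, other than $h_6^2$, those that detect a homotopy class over every field of characteristic not 2 are
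$$h_1h_3,\quad h_1h_4,\quad h_2h_4,\quad h_j^2\ \ (1\le j\le 5).$$
\end{corollary}

\begin{proof}
Suppose that $h_ih_k$ detects a class over $\bR$. By Propositions~\ref{prop:closed} and \ref{prop:fixed}, both $h_ih_k$ and $h_{i-1}h_{k-1}$ survive classically. In positive stems, the classical survivors in filtration 2 are $h_0h_2$, $h_0h_3$, $h_2h_4$, the $h_1h_k$ with $k\ge3$, and the $h_j^2$ with $j\le6$ (see \cite[Section~1]{LWX}). This excludes everything that is not on our list.

The squares are covered by Theorem~\ref{thm:integral}, and $h_1h_3$ detects $\eta\sigma$. For $h_1h_4$, recall that $M(2\sigma)\subset\pi_{16}$ \cite{Behrens} and that $2\pi_{16}=0$, and apply Theorem~\ref{thm:criterion} with $w=9$. Finally, over $\bZ$ we have $\nu\sigma=0$, and $2\sigma^2=0$ by graded commutativity \cite{DIHopf}. An element of $\langle\sigma,2\sigma,\nu\rangle\subset\pi_{18,10}(\bZ[1/2])$ realizes to an odd multiple of Toda's class $\nu^*$ \cite{Toda}, which is detected by $h_2h_4$. Lemma~\ref{lem:constant} finishes the proof.
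\end{proof}

Theorem~\ref{thm:126} leaves two classical questions.

\begin{question}
Is some $\theta_6$ annihilated by $256$?
\end{question}

\begin{question}\label{que:root}
Does the Mahowald invariant of some $\theta_5$ lie in stem 126?
\end{question}

The first is a weak form of the question, raised in \cite{LWX}, of whether some $\theta_6$ has order two.

Motivic stable stems have been studied over many fields; see \cite{IO} for a survey. The work closest to ours is the following.
\begin{enumerate}
\item Algebraically closed fields.

\noindent Dugger--Isaksen \cite{DI}, Isaksen \cite{Isaksen} and Isaksen--Wang--Xu \cite{IWX} computed the $\bC$-motivic Adams spectral sequence in a range that includes $h_4^2$ and $h_5^2$. Wilson--{\O}stv{\ae}r \cite{WO} transported such results to positive characteristic.

\item Finite fields and the real numbers.

\noindent Wilson--{\O}stv{\ae}r \cite{WO} computed over finite fields up to about the 20-stem. Belmont--Isaksen \cite{BI} computed over $\bR$ in the range $s-w\le 11$ and deduced many Mahowald invariants. The classes $h_4^2$ and $h_5^2$ have $s-w=14$ and $s-w=30$.

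\item General fields.

\noindent Balderrama--Culver--Quigley \cite{BCQ} determined the motivic analogues of Adams's differentials on the $h_j$. Bachmann--Burklund--Xu \cite{BBX} describe completed motivic stable stems of general fields in Galois-theoretic terms. Our Section~\ref{sec:finite} is close in spirit to their work. We give a direct proof of the one case that we need.
\end{enumerate}

The proof of Theorem~\ref{thm:integral} requires no new chart computations. It has three steps.

\begin{itemize}
\item Descent to finite fields.

\noindent In the bidegree of a Kervaire class, Frobenius acts by a power of $q$. The only further obstruction to descent from $\overline{\bF}_q$ to $\bF_q$ is measured by differentials on the Adams--Novikov 1-line. These vanish in the relevant degrees.

\item Division of a norm.

\noindent Over $\bR$, we take the $C_2$-equivariant norm of the classical $\theta_{j-1}$ and divide it twice by the Euler class of the sign representation. For $j=5$ the two obstructions vanish by Xu's theorem $\theta_4^2=0$ \cite{Xu} and Wang--Xu's theorem $\pi_{61}=0$ \cite{WX}. This use of the quadratic construction follows Jones \cite{Jones}, Mahowald--Ravenel \cite{MR} and Bruner--Greenlees \cite{BG}. It is parallel to the inductive approach of Barratt--Jones--Mahowald \cite{BJMind}.

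\item Gluing.

\noindent A theorem of Bachmann--{\O}stv{\ae}r \cite{BO} assembles compatible classes over $\bR$ and $\bF_3$ into a class over $\bZ[1/2]$.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:2line} shows how to recognize a Kervaire class from its topological realization. Section~\ref{sec:finite} treats finite fields, and Section~\ref{sec:real} treats the real numbers. Section~\ref{sec:proof} combines them to prove Theorems~\ref{thm:main}, \ref{thm:integral} and \ref{thm:126}.

\section{The Motivic Adams 2-Line}\label{sec:2line}

All fields have characteristic different from 2. We write $S$ for the motivic sphere, $H$ for the mod 2 motivic Eilenberg--Mac Lane spectrum, and $I$ for the fiber of $S\to H$. An element of $\pi_{s,w}(F)$ has Adams filtration at least $f$ if it lifts to the 2-completion of $I^{\wedge f}$. The classical Adams $E_2$-page in filtration $f$ and internal degree $t$ is $\Ext_A^{f,t}$.

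Some of our references also complete at $\eta$. Over algebraically closed fields and over $\bR$, this does not change the homotopy groups of the 2-completed sphere (see \cite{HKO,WO}).

The following observation is due to Isaksen over $\bC$ \cite{Isaksen}.

\begin{lemma}\label{lem:chow}
Over any field $F$, the motivic Adams $E_1$-page vanishes when $s+f<2w$. There are isomorphisms
$$\Ext_F^{2w-f,\,f,\,w}\cong\Ext_A^{f,w}$$
that are multiplicative, natural in $F$, and take $h_{i+1}$ to $h_i$.
\end{lemma}

\begin{proof}
By \cite{VoeOps,VoeMilnor,HKOe}, we have $H_{*,*}=(K^M_*(F)/2)[\tau]$, with $K^M_n$ in bidegree $(-n,-n)$ and $\tau$ in bidegree $(0,-1)$. The dual Steenrod algebra is free over $H_{*,*}$ on the monomials in the $\xi_i$ and $\tau_i$ that are square-free in the $\tau_i$. Here
$$|\xi_i|=(2^{i+1}-2,\,2^i-1),\qquad |\tau_i|=(2^{i+1}-1,\,2^i-1).$$
Assign to a bidegree $(t,w)$ the integer $t-2w$. This is $n$ on $K^M_n$, 2 on $\tau$, 1 on $\tau_i$, and 0 on $\xi_i$. On the cobar complex it equals $s+f-2w$. So the cobar complex vanishes where this integer is negative. Where it is zero, we get the cobar complex of $\bF_2[\xi_1,\xi_2,\dots]$. Graded by weight, this Hopf algebra is the classical dual Steenrod algebra. The motivic class $h_{i+1}$ is $[\xi_1^{2^i}]$.
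\end{proof}

\begin{definition}
By Lemma~\ref{lem:chow}, every $\alpha\in\pi_{2w-2,w}(F)$ has Adams filtration at least 2, and no differential $d_r$ with $r\geq 2$ hits $\Ext_F^{2w-2,2,w}$. So $\alpha$ has a well-defined class in this group. We denote the corresponding classical element by
$$\kappa(\alpha)\in\Ext_A^{2,w}.$$
\end{definition}

The invariant $\kappa$ is unchanged by field extensions. For $w=2^j$, the element $\alpha$ is a Kervaire class if and only if $\kappa(\alpha)=h_{j-1}^2$.

We need the following facts about algebraically closed fields.

\begin{fact}\label{fact:closed}\leavevmode
\begin{enumerate}
\item (\cite{WO}) The motivic Adams spectral sequence and the ring $\pi_{*,*}$ of any algebraically closed field are identified with those of $\bC$. The identification is made by base change along extensions of algebraically closed fields, and along the two maps from the Witt ring $W(\overline{\bF}_p)$ to $\overline{\bF}_p$ and to an algebraic closure of its fraction field.
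\item (\cite{DI,Isaksen}) Betti realization $\pi_{s,w}(\bC)\to\pi_s$ comes with a map of Adams spectral sequences that takes $h_i$ to $h_i$. It takes a class $\tau\in\pi_{0,-1}(\bC)$ detected by $\tau$ to $1$, and it induces $\pi_{*,*}(\bC)[\tau^{-1}]\cong\pi_*[\tau^{\pm1}]$.
\item (\cite[Chapter~6]{Isaksen}, \cite{GWX}) For the cofiber $C\tau$ of $\tau$, we have
$$\pi_{s,w}(C\tau)\cong\Ext_{BP_*BP}^{2w-s,\,2w}(BP_*,BP_*)\otimes\bZ_2 .$$
The image of $\pi_{s,w}(\bC)$ in this group consists of the permanent cycles of the classical Adams--Novikov spectral sequence.
\end{enumerate}
\end{fact}

\begin{notation}
For a field $F$ with algebraic closure $\overline F$, fix an identification as in Fact~\ref{fact:closed}(1), and let
$$\re:\pi_{s,w}(F)\to\pi_{s,w}(\overline F)\cong\pi_{s,w}(\bC)\to\pi_s$$
be the resulting realization. For subrings of $\bC$ we use base change to $\bC$. Let $\chi:\mathrm{Aut}(\overline F/F)\to\bZ_2^\times$ be the cyclotomic character.
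\end{notation}

Recall that $\Ext_A^{2,*}$ has the basis $h_ih_k$ with $i\le k$ and $k\ne i+1$ \cite{Adams}. Hence the operation $\Sq^0:h_ih_k\mapsto h_{i+1}h_{k+1}$ is injective on it.

\begin{proposition}\label{prop:closed}
Let $w\ge2$.
\begin{enumerate}
\item For $\alpha\in\pi_{2w-2,w}(F)$, the element $\re(\alpha)$ has Adams filtration at least 2, and its class in $\Ext_A^{2,2w}$ is $\Sq^0\kappa(\alpha)$.
\item The map $\re:\pi_{2w-2,w}(\overline F)\to\pi_{2w-2}$ is an isomorphism.
\item An element $g\in\mathrm{Aut}(\overline F/F)$ acts on $\pi_{2w-2,w}(\overline F)$ as multiplication by $\chi(g)^{-w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:chow} and Fact~\ref{fact:closed}(1)(2).

For part (2), consider the exact sequence
$$\pi_{2w-1,v}(C\tau)\to\pi_{2w-2,v+1}(\bC)\xrightarrow{\ \tau\ }\pi_{2w-2,v}(\bC)\to\pi_{2w-2,v}(C\tau).$$
Let $v\le w-1$. By Fact~\ref{fact:closed}(3), each outer group is an Ext group in negative cohomological degree, or in cohomological degree zero and positive internal degree. So both vanish, and $\tau$ is bijective. Now apply Fact~\ref{fact:closed}(2).

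For part (3), the previous paragraph shows that both maps
$$\pi_{2w-2,w}(\overline F)\xrightarrow{\ \tau^w\ }\pi_{2w-2,0}(\overline F)\xrightarrow{\ \re\ }\pi_{2w-2}$$
are bijective. The constant functor from spectra to motivic spectra gives a section of the second map, and it is defined over $F$. Hence $g$ acts trivially on the middle group.

The same exact sequence in stem zero gives $\pi_{0,-1}(\overline F)=\bZ_2\{\tau\}$. The Hurewicz map to
$$H^0(\overline F;\bZ_2(1))=\varprojlim\mu_{2^n}(\overline F)$$
takes $\tau$ to a generator, so $g\tau=\chi(g)\tau$. For $\alpha\in\pi_{2w-2,w}(\overline F)$ we obtain
$$\tau^w\alpha=g(\tau^w\alpha)=\chi(g)^w\,\tau^w\,g\alpha,$$
and we may cancel $\tau^w$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $w\ge 2$ and $\alpha\in\pi_{2w-2,w}(\bZ[1/2])$. Suppose that $\re(\alpha)$ is detected by $\Sq^0x$, where $0\neq x\in\Ext_A^{2,w}$. Then the restriction $\alpha_F$ of $\alpha$ to any field $F$ satisfies $\kappa(\alpha_F)=x$.
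\end{lemma}

\begin{proof}
All the maps in Fact~\ref{fact:closed}(1) are maps of $\bZ[1/2]$-algebras. So the identification takes $\alpha_{\overline F}$ to $\alpha_\bC$, and $\re(\alpha_F)=\re(\alpha)$. The claim follows from Proposition~\ref{prop:closed}(1) and the injectivity of $\Sq^0$.
\end{proof}

\section{Descent to Finite Fields}\label{sec:finite}

In this section, $k=\bF_q$ with $q$ odd, and $\varphi$ is the Frobenius automorphism of $\overline k$ over $k$. The motivic sphere does not satisfy Galois descent, so a class fixed by $\varphi$ is not automatically defined over $k$. We show that the failure of descent is measured by $C\tau$.

\begin{notation}
For a motivic spectrum $E$ over $k$, consider the 2-completed mapping spectra
$$\Gamma_w(E)=\mathrm{map}_k(S^{0,w},E)^\wedge_2,\qquad \bG_w(E)=\mathrm{map}_{\overline k}(S^{0,w},E_{\overline k})^\wedge_2 .$$
Thus $\pi_s\Gamma_w(S)=\pi_{s,w}(k)$ and $\pi_s\bG_w(S)=\pi_{s,w}(\overline k)$. Let $\bG_w(E)^{h\varphi}$ be the fiber of $\varphi-1$ on $\bG_w(E)$. Base change lifts to a natural map
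$$\Gamma_w(E)\to\bG_w(E)^{h\varphi},$$
whose cofiber we denote by $D_w(E)$. We write $\iota$ for the natural composite
$$\iota:\Sigma^{-1}\bG_w(E)\to\bG_w(E)^{h\varphi}\to D_w(E).$$
\end{notation}

These functors are exact in $E$. They do not change when the characteristic of $k$ is inverted, which we do from now on. Let $f_nS$ be the $n$-effective cover of the sphere, and let $s_nS=f_nS/f_{n+1}S$ be its $n$-th slice. Both commute with base change to $\overline k$.

\begin{fact}\label{fact:slices}\leavevmode
\begin{enumerate}
\item (\cite[Theorem~2.12]{RSO}) The slice $s_nS$ is a finite sum of motivic Eilenberg--Mac Lane spectra $\Sigma^{a,n}HB$ with cyclic coefficient modules $B$.
\item (\cite{Levine}, \cite[Theorem~3.50]{RSO}, \cite[Section~5]{BEO}) Over $k$ and $\overline k$, the slice tower of the sphere converges after 2-completion. That is, for every $w$,
$$\varprojlim_n\Gamma_w(f_nS)\simeq0,\qquad \varprojlim_n\bG_w(f_nS)\simeq0.$$
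\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:slices}\leavevmode
\begin{enumerate}
\item The map $\Gamma_w(s_wS)\to\bG_w(s_wS)$ is an equivalence.
\item We have $D_w(f_{w+1}S)\simeq0$.
\item The map $\tau:\bG_{w+1}(f_{w+1}S)\to\bG_w(f_{w+1}S)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider $E=\Sigma^{0,n}H$ with $n\geq w$. Then $\pi_{-i}\Gamma_w(E)$ is the motivic cohomology group $H^i(k;\bZ/2(n-w))$. By \cite{VoeMilnor}, this is the Galois cohomology group $H^i(k;\bF_2)$ for $i\le n-w$, and zero otherwise. The same description holds over $\overline k$.

If $n=w$, then $\Gamma_w(E)$ and $\bG_w(E)$ both have a single homotopy group $\bF_2$ in degree zero, and base change is an equivalence.

If $n>w$, then $\Gamma_w(E)$ computes all of the Galois cohomology of $k$, because $k$ has cohomological dimension one. Galois cohomology of $k$ with finite coefficients is computed by the fiber of $\varphi-1$. Hence $D_w(E)\simeq0$. Moreover, $\tau:\bG_{w+1}(E)\to\bG_w(E)$ is an equivalence, since $H_{*,*}=\bF_2[\tau]$ over $\overline k$.

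The functors are exact, and equivalences of 2-complete spectra are detected mod 2. So these conclusions hold for every $\Sigma^{a,n}HB$ with $B$ cyclic, and hence for $s_nS$ by Fact~\ref{fact:slices}(1). This proves (1). It also proves (2) and (3) with $f_{w+1}S$ replaced by $f_{w+1}S/f_nS$, for every $n>w$. We pass to the limit over $n$ using Fact~\ref{fact:slices}(2).
\end{proof}

\begin{proposition}\label{prop:defect}
There is a cofiber sequence
$$\bG_{w+1}(S)\xrightarrow{\ \tau\ }\bG_w(S)\xrightarrow{\ \Sigma\iota\ }\Sigma D_w(S).$$
\end{proposition}

\begin{proof}
Since $S^{0,w}$ is $w$-effective, the map $f_wS\to S$ induces equivalences on $\Gamma_w$, $\bG_w$ and $D_w$. By Lemma~\ref{lem:slices}(2), the map $D_w(f_wS)\to D_w(s_wS)$ is an equivalence as well. By Lemma~\ref{lem:slices}(1), the composite
$$\Gamma_w(s_wS)\to\bG_w(s_wS)^{h\varphi}\to\bG_w(s_wS)$$
is an equivalence. So the fiber of the second map is carried by an equivalence to the cofiber of the first. In other words, $\iota$ is an equivalence for $E=s_wS$.

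By naturality, $\Sigma\iota$ for $E=S$ is therefore identified with the projection
$$\bG_w(f_wS)\to\bG_w(s_wS),$$
whose fiber is $\bG_w(f_{w+1}S)$. Lemma~\ref{lem:slices}(3) identifies this fiber with
$$\bG_{w+1}(f_{w+1}S)\simeq\bG_{w+1}(S),$$
and under this identification its map to $\bG_w(S)$ is multiplication by $\tau$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $w\ge4$ with $w\equiv0$ or $1 \bmod 4$. Then the image of
$$\pi_{2w-2,w}(\bF_q)\to\pi_{2w-2,w}(\overline{\bF}_q)\cong\pi_{2w-2}$$
is the subgroup of elements annihilated by $q^w-1$.
\end{theorem}

\begin{proof}
We have $\chi(\varphi)=q$. By Proposition~\ref{prop:closed}(3), the subgroup in the statement is the subgroup fixed by $\varphi$. So it contains the image.

For $w\equiv0,1\bmod4$, the group $\Ext_{BP_*BP}^{1,2w}(BP_*,BP_*)$ consists of permanent cycles \cite[Theorem~5.3.7]{Ravenel}. Its generator detects a generator of the image of $J$ in the first case, and Adams's element $\mu_{2w-1}$ in the second. By Fact~\ref{fact:closed}(1)(3), the map
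$$\pi_{2w-1,w}(\overline k)\to\pi_{2w-1,w}(C\tau)$$
is surjective. By Proposition~\ref{prop:defect}, this says that
$$\iota:\pi_{2w-1}\bG_w(S)\to\pi_{2w-2}D_w(S)$$
is surjective.

Now let $\gamma\in\pi_{2w-2}\bG_w(S)$ be fixed by $\varphi$, and lift it to $\tilde\gamma\in\pi_{2w-2}\big(\bG_w(S)^{h\varphi}\big)$. We may change the lift by the image of any element of $\pi_{2w-1}\bG_w(S)$. Since $\iota$ is surjective, we can arrange that $\tilde\gamma$ maps to zero in $\pi_{2w-2}D_w(S)$. Then $\tilde\gamma$ comes from $\pi_{2w-2}\Gamma_w(S)=\pi_{2w-2,w}(k)$.
\end{proof}

\section{Norms and Real Motivic Classes}\label{sec:real}

Over $\bR$, the role of Frobenius is played by the Mahowald invariant.

\begin{notation}
Let $\pi^{C_2}_{s,w}$ denote the homotopy groups of the 2-completed $C_2$-equivariant sphere, where $S^{1,1}$ is the sphere of the sign representation. The underlying spectrum and the geometric fixed points give maps
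$$U:\pi^{C_2}_{s,w}\to\pi_s,\qquad\Phi:\pi^{C_2}_{s,w}\to\pi_{s-w}.$$
Let $a:S^{0,0}\to S^{1,1}$ be the Euler class, so that $U(a)=0$ and $\Phi(a)=1$. The cofiber sequence $C_{2+}\to S^{0,0}\to S^{1,1}$ gives exact sequences
\begin{equation}\label{eq:euler}
\pi^{C_2}_{s+1,w+1}\xrightarrow{\ a\ }\pi^{C_2}_{s,w}\xrightarrow{\ U\ }\pi_s .
\end{equation}
For $\beta\in\pi_n$ with $n>0$, the map $\beta\wedge\beta$ with the interchange action defines the norm $N\beta\in\pi^{C_2}_{2n,n}$. It satisfies $U(N\beta)=\beta^2$ and $\Phi(N\beta)=\beta$.
\end{notation}

We use the description of the Mahowald invariant by Bruner--Greenlees \cite{BG}.

\begin{definition}\label{def:mahowald}
For $0\ne\beta\in\pi_n$, let $w$ be the largest integer such that $\beta$ lies in the image of $\Phi:\pi^{C_2}_{n+w,w}\to\pi_n$. Then
$$M(\beta)=\{U(\alpha)\mid\alpha\in\pi^{C_2}_{n+w,w},\ \Phi(\alpha)=\beta\}\subset\pi_{n+w}.$$
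\end{definition}

\begin{theorem}[Belmont--Guillou--Isaksen \cite{BGI}]\label{thm:bgi}
Equivariant Betti realization $\pi_{s,w}(\bR)\to\pi^{C_2}_{s,w}$ is an isomorphism if $2w-s<5$ and $(s,w)\ne(0,2)$.
\end{theorem}

In particular, we may identify $\pi_{2w-2,w}(\bR)$ with $\pi^{C_2}_{2w-2,w}$. Then $U$ becomes $\re$. The next proposition is a form of the comparison, due to Dugger--Isaksen \cite{DIR}, between the $\rho$-inverted $\bR$-motivic $E_2$-page and the classical one.

\begin{proposition}\label{prop:fixed}
For $\alpha\in\pi_{2w-2,w}(\bR)$, the element $\Phi(\alpha)\in\pi_{w-2}$ has Adams filtration at least 2, and its class in $\Ext_A^{2,w}$ is $\kappa(\alpha)$.
\end{proposition}

\begin{proof}
Let $\Phi$ also denote equivariant Betti realization followed by geometric fixed points. This functor is exact and symmetric monoidal. The equivariant realization of $H$ is the Eilenberg--Mac Lane spectrum of the constant Mackey functor $\underline{\bF}_2$ \cite{HO}. Hence $\Phi H$ is a connective ring spectrum with $\pi_0\Phi H=\bF_2$, and truncation gives a ring map $\Phi H\to\HF$.

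This induces a map from $\Phi$ of the motivic Adams tower to the classical Adams tower. On cobar complexes it is given by ring homomorphisms
$$\pi_{t,w}\big(H^{\wedge (f+1)}\big)\to\pi_{t-w}\big(\HF^{\wedge (f+1)}\big)$$
that commute with the coface maps.

The motivic Hopf map $\eta$ is detected by $[\xi_1]$, and on real points it has degree $\pm2$. So the motivic $\xi_1$ maps to the nonzero element $\xi_1$ of $\pi_1(\HF\wedge\HF)$. By multiplicativity, $[\xi_1^{2^i}|\xi_1^{2^k}]$ maps to the classical cocycle of the same name. These cocycles span $\Ext_\bR^{2w-2,2,w}$, so the induced map to $\Ext_A^{2,w}$ is the isomorphism of Lemma~\ref{lem:chow}.
\end{proof}

\begin{theorem}\label{thm:real}
Let $w\ge3$, let $0\ne x\in\Ext_A^{2,w}$, and let $\gamma\in\pi_{2w-2}$. The following statements are equivalent.
\begin{enumerate}
\item There is an $\alpha\in\pi_{2w-2,w}(\bR)$ with $\kappa(\alpha)=x$ and $\re(\alpha)=\gamma$.
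\item There is a $\beta\in\pi_{w-2}$, detected by $x$, with $\gamma\in M(\beta)$.
\end{enumerate}
If they hold, then $\gamma$ is detected by $\Sq^0x$.
\end{theorem}

\begin{proof}
Assume (2). By Definition~\ref{def:mahowald} and Theorem~\ref{thm:bgi}, there is an $\alpha\in\pi_{2w-2,w}(\bR)$ with $\Phi(\alpha)=\beta$ and $\re(\alpha)=\gamma$. Proposition~\ref{prop:fixed} gives $\kappa(\alpha)=x$.

Assume (1), and put $\beta=\Phi(\alpha)$. It is detected by $x$, by Proposition~\ref{prop:fixed}. We must show that $\beta$ is not in the image of $\Phi$ in any weight larger than $w$. If it were, multiplying by a power of $a$ would give an $\alpha'\in\pi^{C_2}_{2w-2,w}$ with $\Phi(\alpha')=\beta$ and $U(\alpha')=0$. But $\kappa(\alpha')=x$ by Proposition~\ref{prop:fixed}, so $U(\alpha')$ is detected by $\Sq^0x\ne0$ by Proposition~\ref{prop:closed}(1). This is a contradiction.

The last assertion is Proposition~\ref{prop:closed}(1).
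\end{proof}

We now construct the real Kervaire classes. The classical input is the following.

\begin{fact}\label{fact:classical}
For $2\le j\le5$, there is a classical $\theta_{j-1}$ with $\theta_{j-1}^2=0$, and we have
$$\pi_{2^{j+1}-3}=0,\qquad 2\cdot\pi_{2^{j+1}-2}=0 .$$
Explicitly:
\begin{enumerate}
\item We have $\eta^4=\nu^4=\sigma^4=0$ (see \cite{Toda,Isaksen}), and $\theta_4^2=0$ \cite{Xu}.
\item We have $\pi_5=\pi_{13}=\pi_{29}=0$ (see \cite{Toda,MT}), and $\pi_{61}=0$ \cite{WX}.
\item We have $\pi_6\cong\pi_{30}\cong\bZ/2$ and $\pi_{14}\cong(\bZ/2)^2$ (see \cite{Toda,MT}), and $\pi_{62}\cong(\bZ/2)^4$ \cite{IWX}.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:realclasses}
For $2\le j\le5$, there is a Kervaire class in $\pi_{2^{j+1}-2,2^j}(\bR)$.
\end{proposition}

\begin{proof}
Put $w=2^j$, and take $\theta_{j-1}\in\pi_{w-2}$ as in Fact~\ref{fact:classical}. Its norm lies in $\pi^{C_2}_{2w-4,w-2}$ and has underlying class $\theta_{j-1}^2=0$. By \eqref{eq:euler},
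$$N\theta_{j-1}=a\,\alpha_1\quad\text{for some }\alpha_1\in\pi^{C_2}_{2w-3,w-1}.$$
The class $U(\alpha_1)$ lies in $\pi_{2w-3}=0$. By \eqref{eq:euler} again,
$$\alpha_1=a\,\alpha\quad\text{for some }\alpha\in\pi^{C_2}_{2w-2,w}\cong\pi_{2w-2,w}(\bR).$$
We have $\Phi(\alpha)=\Phi(N\theta_{j-1})=\theta_{j-1}$. Proposition~\ref{prop:fixed} gives $\kappa(\alpha)=h_{j-1}^2$, so $\alpha$ is a Kervaire class.
\end{proof}

\begin{remark}
Since $\theta_4$ is unique, Theorem~\ref{thm:real} and Proposition~\ref{prop:realclasses} show that $M(\theta_4)$ consists of classes detected by $h_5^2$.

For $j=6$, the same construction meets the obstruction $\theta_5^2\in\pi_{124}$ and then an obstruction in $\pi_{125}$. It is open whether some $\theta_5$ squares to zero \cite{LWX}, and $\pi_{125}$ is not zero. This is why our argument does not answer Question~\ref{que:root}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

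We glue the classes of Sections~\ref{sec:finite} and \ref{sec:real} by means of the following theorem, which we state only for the sphere.

\begin{theorem}[Bachmann--{\O}stv{\ae}r \cite{BO}]\label{thm:bo}
There is a long exact Mayer--Vietoris sequence
$$\cdots\to\pi_{s,w}(\bZ[1/2])\to\pi_{s,w}(\bR)\oplus\pi_{s,w}(\bF_3)\to\pi_{s,w}(\bC)\to\cdots.$$
The first map is base change. The second is the difference of base change from $\bR$ to $\bC$ and a composite $\pi_{s,w}(\bF_3)\to\pi_{s,w}(\overline{\bF}_3)\cong\pi_{s,w}(\bC)$, in which the isomorphism comes from lifting to characteristic zero.
\end{theorem}

\begin{theorem}\label{thm:criterion}
Let $w\ge4$ with $w\equiv0$ or $1\bmod4$, and let $0\ne x\in\Ext_A^{2,w}$. The following statements are equivalent.
\begin{enumerate}
\item There is an $\alpha\in\pi_{2w-2,w}(\bZ[1/2])$ with $\kappa(\alpha_F)=x$ for every field $F$.
\item There is an $\alpha\in\pi_{2w-2,w}(\bQ)$ with $\kappa(\alpha)=x$.
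\item There is an $\alpha\in\pi_{2w-2,w}(\bR)$ with $\kappa(\alpha)=x$ and $(3^w-1)\re(\alpha)=0$.
\item There is a $\beta\in\pi_{w-2}$, detected by $x$, such that $M(\beta)$ lies in $\pi_{2w-2}$ and contains an element annihilated by $3^w-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) implies (2) by restriction, and (3) is equivalent to (4) by Theorem~\ref{thm:real}.

Assume (2). There is an automorphism $g$ of $\overline\bQ$ with $\chi(g)=3$, and it fixes $\alpha_{\overline\bQ}$. By Proposition~\ref{prop:closed}(3), we have $(3^w-1)\alpha_{\overline\bQ}=0$. So $\alpha_\bR$ satisfies (3).

Assume (3). By Proposition~\ref{prop:closed}(2), the class $\alpha_\bC$ is annihilated by $3^w-1$. So is the element of $\pi_{2w-2,w}(\overline\bF_3)$ that corresponds to it under the isomorphism in Theorem~\ref{thm:bo}. By Theorem~\ref{thm:finite}, this element comes from some $\alpha'\in\pi_{2w-2,w}(\bF_3)$. Then $\alpha$ and $\alpha'$ have the same image in $\pi_{2w-2,w}(\bC)$, so Theorem~\ref{thm:bo} gives a class over $\bZ[1/2]$ that restricts to $\alpha$. Its realization is $\re(\alpha)$, which is detected by $\Sq^0x$. Lemma~\ref{lem:constant} now gives (1).
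\end{proof}

\begin{theorem}[Theorem~\ref{thm:integral}]\label{thm:integral2}
For $1\le j\le 5$, there is an element of $\pi_{2^{j+1}-2,2^j}(\bZ[1/2])$ that restricts to a Kervaire class over every field of characteristic not 2.
\end{theorem}

\begin{proof}
For $j=1$, take $\eta^2$. For $2\le j\le5$, put $w=2^j$ and $x=h_{j-1}^2$. Proposition~\ref{prop:realclasses} gives an $\alpha\in\pi_{2w-2,w}(\bR)$ with $\kappa(\alpha)=x$. By Fact~\ref{fact:classical}, $\re(\alpha)$ is annihilated by 2, and hence by $3^w-1$. So statement (3) of Theorem~\ref{thm:criterion} holds, and statement (1) is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\le5$, Theorem~\ref{thm:integral2} shows that $h_j^2$ is a permanent cycle over $F$. It is nonzero and is not hit by a differential, by Lemma~\ref{lem:chow}.

Conversely, suppose that $h_j^2$ is a permanent cycle over $F$. Base change to $\overline F$ and Fact~\ref{fact:closed}(1)(2) give a map to the classical Adams spectral sequence that takes $h_j^2$ to $h_j^2$. So the classical $h_j^2$ is a permanent cycle, and $j\le6$ by \cite{HHR}.
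\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:126}]
Take $w=64$ and $x=h_5^2$. By Proposition~\ref{prop:closed}(1), an element of $\pi_{126,64}(F)$ is a Kervaire class if and only if its realization is a classical $\theta_6$. So part (1) follows from Theorem~\ref{thm:finite}. Part (2) follows from Theorem~\ref{thm:real}. Part (3) follows from Theorem~\ref{thm:criterion}, since $3^{64}-1$ is an odd multiple of $256$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960).

\bibitem{BBX} T.~Bachmann, R.~Burklund and Z.~Xu, \emph{Motivic stable stems and Galois approximations of cellular categories}, preprint (2025).

\bibitem{BEO} T.~Bachmann, E.~Elmanto and P.~A. {\O}stv{\ae}r, \emph{Stable motivic invariants are eventually \'etale local}, arXiv:2003.04006.

\bibitem{BO} T.~Bachmann and P.~A. {\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma 10 (2022).

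\bibitem{BCQ} W.~Balderrama, D.~L. Culver and J.~D. Quigley, \emph{The motivic lambda algebra and motivic Hopf invariant one problem}, arXiv:2112.07479.

\bibitem{BJMind} M.~G. Barratt, J.~D.~S. Jones and M.~E. Mahowald, \emph{The Kervaire invariant problem}, Contemp. Math. 19 (1983).

\bibitem{BJM62} M.~G. Barratt, J.~D.~S. Jones and M.~E. Mahowald, \emph{Relations amongst Toda brackets and the Kervaire invariant in dimension 62}, J. London Math. Soc. 30 (1984).

\bibitem{Behrens} M.~Behrens, \emph{Some root invariants at the prime 2}, Geom. Topol. Monogr. 10 (2007).

\bibitem{BGI} E.~Belmont, B.~J. Guillou and D.~C. Isaksen, \emph{$C_2$-equivariant and $\bR$-motivic stable stems II}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem{BI} E.~Belmont and D.~C. Isaksen, \emph{$\bR$-motivic stable stems}, J. Topol. 15 (2022).

\bibitem{Browder} W.~Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. 90 (1969).

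\bibitem{BG} R.~Bruner and J.~Greenlees, \emph{The Bredon--L\"offler conjecture}, Experiment. Math. 4 (1995).

\bibitem{DI} D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. 14 (2010).

\bibitem{DIHopf} D.~Dugger and D.~C. Isaksen, \emph{Motivic Hopf elements and relations}, New York J. Math. 19 (2013).

\bibitem{DIR} D.~Dugger and D.~C. Isaksen, \emph{Low-dimensional Milnor--Witt stems over $\bR$}, Ann. K-Theory 2 (2017).

\bibitem{GWX} B.~Gheorghe, G.~Wang and Z.~Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. 226 (2021).

\bibitem{HO} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

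\bibitem{HKOe} M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem{HKO} P.~Hu, I.~Kriz and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011).

\bibitem{Isaksen} D.~C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. 262 (2019).

\bibitem{IO} D.~C. Isaksen and P.~A. {\O}stv{\ae}r, \emph{Motivic stable homotopy groups}, Handbook of Homotopy Theory, CRC Press, 2020.

\bibitem{IWX} D.~C. Isaksen, G.~Wang and Z.~Xu, \emph{Stable homotopy groups of spheres: from dimension 0 to 90}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023).

\bibitem{Jones} J.~D.~S. Jones, \emph{Root invariants, and cup-$r$-products in stable homotopy theory}, Bull. London Math. Soc. 17 (1985).

\bibitem{Levine} M.~Levine, \emph{Convergence of Voevodsky's slice tower}, Doc. Math. 18 (2013).

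\bibitem{LWX} W.~Lin, G.~Wang and Z.~Xu, \emph{On the last Kervaire invariant problem}, arXiv:2412.10879.

\bibitem{MR} M.~E. Mahowald and D.~C. Ravenel, \emph{The root invariant in homotopy theory}, Topology 32 (1993).

\bibitem{MT} M.~Mahowald and M.~Tangora, \emph{Some differentials in the Adams spectral sequence}, Topology 6 (1967).

\bibitem{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, second edition, AMS Chelsea, 2004.

\bibitem{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019).

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, Princeton University Press, 1962.

\bibitem{VoeOps} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003).

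\bibitem{VoeMilnor} V.~Voevodsky, \emph{Motivic cohomology with $\bZ/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003).

\bibitem{WX} G.~Wang and Z.~Xu, \emph{The triviality of the 61-stem in the stable homotopy groups of spheres}, Ann. of Math. 186 (2017).

\bibitem{WO} G.~M. Wilson and P.~A. {\O}stv{\ae}r, \emph{Two-complete stable motivic stems over finite fields}, Algebr. Geom. Topol. 17 (2017).

\bibitem{Xu} Z.~Xu, \emph{The strong Kervaire invariant problem in dimension 62}, Geom. Topol. 20 (2016).

\end{thebibliography}

\end{document}
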